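\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inv}{\operatorname{inv}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{The speed process of the TAZRP with concave rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{ABGM} Amir, Busani, Gon\c{c}alves and Martin constructed the speed process of the totally asymmetric zero-range process (TAZRP) with constant jump rate. We construct it for every bounded, non-decreasing, concave rate function. A second-class particle in the rarefaction fan almost surely has a speed $U$, and its position at time $t$ is $Ut+O(t^{3/4+\epsilon})$. The proof uses no exact solvability. For the $q$-TAZRP, which has constant rate when $q=0$, we show that the speed process yields all translation-invariant ergodic stationary distributions of the multi-type dynamics. We also find the joint law of all the speeds in a column. As a multiset they form an explicit marked Poisson process, and in order of priority they are a randomly thinned running minimum of independent variables.
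\end{abstract}

\maketitle

\section{introduction}

Start the totally asymmetric simple exclusion process (TASEP) with particles on the negative sites, holes on the positive sites and a second-class particle at the origin. Ferrari and Kipnis \cite{FK} showed that the position of this particle, divided by time, converges in distribution to a uniformly chosen characteristic of the rarefaction fan. Almost sure convergence was proved by Mountford and Guiol \cite{MG} and by Ferrari and Pimentel \cite{FP}, through last-passage percolation. Amir, Angel and Valk\'o \cite{AAV} then gave every particle its own class and studied all the speeds together. They found that this \emph{speed process} is stationary for the multi-type TASEP.

Without a last-passage representation, even the existence of the speeds is a difficult question. It was settled for the partially asymmetric exclusion process by Aggarwal, Corwin and Ghosal \cite{ACG}. Drillick and Haunschmid-Sibitz \cite{DH} settled it for the stochastic six-vertex model, with an error $t^{7/9+\epsilon}$ in the position. Both proofs take fluctuation estimates from integrable probability. As far as we know, all earlier strong laws of this kind concern exactly solvable models.

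In the totally asymmetric zero-range process (TAZRP), a site with $k$ particles sends one of them to its right neighbour at rate $g(k)$. Gon\c{c}alves \cite{G} proved that, when the flux is bounded and concave, a second-class particle next to an infinite reservoir has a limiting speed \emph{in distribution}. See also Bal\'azs and Nagy \cite{BN}, and Bufetov \cite{B} for the $q$-TAZRP, $g(k)=1-q^k$. For the constant rate $g(k)=\mathbf 1_{k\ge1}$, a coupling with the TASEP upgrades this to almost sure convergence \cite{G}. Amir, Busani, Gon\c{c}alves and Martin \cite{ABGM} used that coupling to build the speed process of the constant-rate TAZRP. They proved its stationarity, and showed that the speeds in one column form a marked Poisson process.

In this paper we construct the speed process for \emph{every} bounded, non-decreasing, concave $g$. This covers, for example, queues in tandem with several servers at each station. We then extend the stationarity theorem and the single-column results of \cite{ABGM} from $q=0$ to all $q\in[0,1)$. Stationary distributions of the multi-type $q$-TAZRP have been constructed on the ring by Ayyer, Mandelshtam and Martin \cite{AMM}, and on the ring and the line by Aggarwal, Nicoletti and Petrov \cite{ANP}. What we add is their identification with a speed process, and a product formula for the contents of a site. When $q>0$ a particle can be faster than a stronger particle from its own column, and we also determine how the speeds are assigned to the particles.

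Our starting point is the comparison of second-class particles in concave zero-range processes due to Bal\'azs, Komj\'athy and Sepp\"al\"ainen \cite{BKS}. Their fluctuation bounds require a tail estimate for a label process, which they prove when the slope of $g$ decays geometrically. We use a uniformly chosen discrepancy, an idea related to Rezakhanlou's labelling \cite{R}. The law of its label evolves by averaging over short intervals, and an exponential weight in the manner of Davies \cite{D} shows that the label is at most diffusive, whatever the slope of $g$. This does not give the sharp exponents of \cite{BKS}, but the resulting failure probabilities decay faster than any power. A union bound then sandwiches the fan between equilibrium processes, site by site. We conclude by iterating over dyadic times, as in \cite{ACG}.

For the $q$-TAZRP we combine this sandwich with colour-position symmetry \cite{AAV,BB,B}. The contents of a site are found by feeding a row of queues from several reservoirs, following the approach of Martin and Prabhakar \cite{MP} for $q=0$. The required interchange of two queues is a multi-type form of the swap operator of Petrov \cite{P} and Petrov and Saenz \cite{PS}, with weights that go back to \cite{KMMO}. We verify both symmetries directly.

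Section \ref{sec:mr} contains the definitions and the results. Section \ref{sec:eq} treats a second-class particle in equilibrium, and Section \ref{sec:ex} proves that the speeds exist (Theorem \ref{thm:speed}). The remaining sections concern the $q$-TAZRP. Stationarity (Theorem \ref{thm:stat}) is proved in Section \ref{sec:st}, the formula for one site (Theorem \ref{thm:site}) in Section \ref{sec:nt}, and the description of a column (Theorem \ref{thm:col}) in Section \ref{sec:ma}.

\section{main results}\label{sec:mr}

Throughout, $g:\N_0\to[0,1]$ is non-decreasing and concave, with $g(0)=0$ and $g(\infty):=\lim_k g(k)=1$. Boundedness allows a site to hold infinitely many particles, and the value of the limit only fixes the unit of time. The increments
\[
d_k=g(k+1)-g(k),\qquad k\in\N_0,
\]
are non-increasing and sum to one.

We use the following Harris construction on $(\N_0\cup\{\infty\})^\Z$. Each site has a Poisson clock of rate one, and each ring has an independent \emph{level}, equal to $k$ with probability $d_k$. At a ring of level $k$ at $x$, a particle moves from $x$ to $x+1$ if $x$ holds more than $k$ particles. Here $\infty\pm1=\infty$. In any bounded time interval infinitely many clocks on each side of the origin are silent, so this defines a Feller process. Different processes on $\Z$ are always run with the same clocks.

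For $\alpha\in(0,1)$ let $\nu_\alpha$ be the product measure whose marginal gives $k$ a weight proportional to $\alpha^k/(g(1)\cdots g(k))$. It is stationary, it has exponential moments, and it increases stochastically with $\alpha$. Under it the mean jump rate is $\alpha$, and by Burke's theorem \cite{K} the jumps across a bond form a Poisson process. We call the process started from $\nu_\alpha$ an \emph{equilibrium process}. Let $R(\alpha)$ be its density. The flux $R^{-1}:(0,\infty)\to(0,1)$ is smooth, and its second derivative is strictly negative because $g$ is concave and not linear \cite[Appendix]{BKS}. Hence the characteristic speed
\[
V(\alpha)=1/R'(\alpha)
\]
is a smooth decreasing bijection from $(0,1)$ to $(0,g(1))$. We write $f=V^{-1}$. For the constant rate, $f(v)=1-\sqrt v$.

In the multi-type process the particles are ordered by strength. A ring of level $k$ moves the particle that has exactly $k$ stronger particles at its site. The particles above any given threshold of strength then form a TAZRP. As in \cite{ABGM}, let $\eta^*$ be the configuration with a column of particles $p_{z,0},p_{z,1},\dots$ at each $z\in\Z$, where $p_{z,i}$ is stronger than $p_{y,j}$ if $z<y$, or if $z=y$ and $i<j$. Write $X_{z,i}(t)$ for the position of $p_{z,i}$ at time $t$.

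\begin{thm}\label{thm:speed}
For every $z\in\Z$ and $i\in\N_0$ there is a random variable $U_{z,i}\in(0,g(1))$, without atoms, such that almost surely
\[
X_{z,i}(t)=U_{z,i}\,t+O(t^{\gamma})\quad\text{as }t\to\infty,\qquad\text{for every }\gamma>3/4 .
\]
Moreover, for $v\in(0,g(1))$,
\begin{equation}\label{eq:marg}
\PP(U_{0,0}>v)=f(v),\qquad \sum_{i\ge0}\PP(U_{0,i}>v)=R(f(v)).
\end{equation}
\end{thm}

The first formula in \eqref{eq:marg} is the limit law found in \cite{G}. Integrating the second gives $\sum_i\E U_{0,i}=1$. We do not expect the exponent $3/4$ to be optimal, since the equilibrium fluctuations in \cite{BKS} have order $t^{2/3}$.

By \eqref{eq:marg}, the counts $N_z(v)=\#\{i:U_{z,i}>v\}$ are finite for $v>0$. Each column can therefore be sorted, which gives an element of
\[
\mathcal Z=\{\zeta\in\R^{\Z\times\N_0}:\zeta(z,i)\ge\zeta(z,i+1)\text{ for all }z,i\}.
\]

\begin{defn}
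The array $U=\{U_{z,i}\}$ is the \emph{speed process} of the TAZRP with rate $g$. We denote by $\mu$ the law on $\mathcal Z$ of this array with each column put in decreasing order, and by $\mu^\pi$ the image of $\mu$ under $z\mapsto-z$.
\end{defn}

An element $\zeta\in\mathcal Z$ is a multi-type configuration in which larger labels are stronger. It is determined by the configurations $\zeta^{>c}(z)=\#\{i:\zeta(z,i)>c\}$, $c\in\R$. We define the multi-type dynamics on all of $\mathcal Z$ by running each $\zeta^{>c}$ as a TAZRP.

The remaining results concern the $q$-TAZRP, $g(k)=1-q^k$ with $0\le q<1$. We use the conventions $0^0=1$ and $q^\infty=0$, and write $(a;q)_k=\prod_{l=0}^{k-1}(1-aq^l)$. In this case
\[
\frac1{V(\alpha)}=\sum_{l\ge0}\frac{q^l}{(1-\alpha q^l)^2}.
\]
Ergodicity always refers to translations of $\Z$.

\begin{thm}\label{thm:stat}
For the $q$-TAZRP, $\mu^\pi$ is a translation-invariant ergodic stationary distribution of the multi-type dynamics. The distributions on $\mathcal Z$ with these properties are exactly the images of $\mu^\pi$ under non-decreasing maps $G:(0,1-q)\to\R$, applied to each label.
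\end{thm}

In the $n$-type process the particles have types $1,\dots,n$, with type $1$ the strongest. Let $Q_j$ be the number of particles of type $j$ at the origin.

\begin{thm}\label{thm:site}
Take a translation-invariant ergodic stationary distribution of the $n$-type $q$-TAZRP in which each type has positive and finite density. Let $\alpha_j$ be the total current of types $1,\dots,j$, so that $0=\alpha_0<\alpha_1<\dots<\alpha_n<1$. Then $Q_1,\dots,Q_n$ are independent, and
\begin{equation}\label{eq:site}
\PP(Q_j=k)=\frac{(\alpha_j;q)_\infty}{(\alpha_{j-1};q)_\infty}\,\frac{c_j(k)}{(q;q)_k},\qquad
c_j(k)=\prod_{l=0}^{k-1}(\alpha_j-q^l\alpha_{j-1}).
\end{equation}
\end{thm}

Our last result gives the law of a column, first as a multiset and then as a sequence.

\begin{thm}\label{thm:col}
Let $U$ be the speed process of the $q$-TAZRP.
\begin{enumerate}
\item[(i)] The pairs $(f(u),k)$ such that $u$ occurs exactly $k\ge1$ times in $\{U_{0,i}\}_{i\ge0}$ form a Poisson process on $(0,1)\times\N$. Its intensity on $(0,1)\times\{k\}$ is
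\[
\frac{a^{k-1}}{1-q^k}\,da .
\]
\item[(ii)] Let $S_0,S_1,\dots$ be copies of $U_{0,0}$, and let $B_{l,k}$, $l<k$, be Bernoulli variables with mean $1-q$, all independent. Then $\{U_{0,k}\}_{k\ge0}$ has the law of the sequence defined recursively by
\[
\tilde U_k=\min\big(\{S_k\}\cup\{\tilde U_l:\ l<k,\ B_{l,k}=1\}\big).
\]
\end{enumerate}
\end{thm}

For instance, (ii) shows that $U_{0,1}$ is smaller than, equal to, or larger than $U_{0,0}$ with probabilities $\frac12$, $\frac{1-q}2$ and $\frac q2$. At $q=0$, Theorems \ref{thm:stat}, \ref{thm:site} and \ref{thm:col}(i) are Theorems 1, 2 and 3 of \cite{ABGM}. Poisson descriptions similar to (i) are known for the Busemann process of exponential last-passage percolation \cite{FS} and of the inverse-gamma polymer \cite{BFS}. We do not know whether $\mu^\pi$ is stationary for any other rate function.

\section{second-class particles in equilibrium}\label{sec:eq}

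We say that an event depending on $T$ holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(T^{-k})$ for every $k$. All our bounds are uniform for $\alpha$ in compact subsets of $(0,1)$.

\subsection{Walks in a TAZRP environment}
The Harris construction preserves the sitewise order. When two processes are ordered, the excess particles of the larger one are called \emph{discrepancies}. A single discrepancy is a second-class particle: if its site holds $k$ other particles, it jumps at the rings of level $k$.

To compare second-class particles of different processes, we give them separate clocks. Let $\Pi$ be a Poisson process of unit intensity on $\Z\times\R_+\times[0,1]$, independent of everything else. For a TAZRP $\xi$, let $W^\xi_{x,s}(t)$, $t\ge s$, be the walk that starts from $x$ at time $s$ and jumps from $y$ to $y+1$ at those points $(y,t,u)\in\Pi$ with $u\le d_{\xi_t(y)}$.

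\begin{lem}\label{lem:walk}
\begin{enumerate}
\item[(i)] Let $\xi$ be a TAZRP on $\{z+1,z+2,\dots\}$ with a given initial state and given arrival times at $z+1$. Add a second-class particle $Y$ at $x>z$ at time $s$. Then $(\xi,Y)$ has the same law as $(\xi,W^\xi_{x,s})$.
\item[(ii)] Let $W$ and $W'$ be walks in environments $\xi$ and $\xi'$, with $W(s)\le W'(s)$. If, during $[s,t]$, we have $\xi\ge\xi'$ at the space-time points visited by both walks, then $W\le W'$ on $[s,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), both pairs are Markov with the same rates. The second coordinate jumps from $y$ at rate $d_{\xi_t(y)}$, and never together with $\xi$. For (ii), recall that $d_k$ is non-increasing, so $W'$ jumps whenever $W$ jumps from a common site.
\end{proof}

We apply (i) to processes on $\Z$ by conditioning on the initial state and on the clocks at sites $\le z$.

\subsection{Concentration around the characteristic}

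\begin{prop}\label{prop:eq}
Let $\omega$ be an equilibrium process with parameter $\alpha$, and let $\gamma>3/4$. Then w.o.p.
\[
|W^\omega_{0,0}(t)-V(\alpha)t|\le T^\gamma\qquad\text{for all }t\le2T.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:walk} we may replace the walk by a second-class particle $Y$ added to $\omega$ at the origin. Fix a small $\epsilon>0$, and put
\[
\delta=t^{-1/4+\epsilon},\qquad r=\delta^2t=t^{1/2+2\epsilon},\qquad x_\pm=\lfloor V(\alpha)t\pm C\delta t\rfloor .
\]
We show that, for a suitable constant $C$, we have $x_-<Y(t)\le x_+$ w.o.p.\ as $t\to\infty$. Since $Y$ is non-decreasing, the proposition follows by a union bound over the integers $t\in[T^{1/2},2T+1]$.

\smallskip\noindent\textbf{Step 1: a uniformly chosen discrepancy.}
Take $(\alpha^-,\alpha^+)=(\alpha-\delta,\alpha)$ for the upper bound, and $(\alpha^-,\alpha^+)=(\alpha,\alpha+\delta)$ for the lower bound. Let $\omega^-\le\omega^+$ be equilibrium processes with these parameters. Let $\omega'$ be $\omega^+$ with one particle added at the origin at time $0$. In this proof, discrepancies are those between $\omega^-$ and $\omega'$, and $m_s(x)=\omega'_s(x)-\omega^-_s(x)$. Let $\mathcal G$ be the $\sigma$-algebra generated by the paths of $\omega^-$ and $\omega'$.

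A discrepancy leaves $x$ when the level of a ring lies in $\{\omega^-(x),\dots,\omega'(x)-1\}$. Given $\mathcal G$, the levels of these rings are independent, with probabilities proportional to $d_k$. For the upper bound, $Y$ is added to $\omega^+$, so it follows a departure from its site exactly when the level is the largest one possible. For the lower bound, $Y$ is added to $\omega^-$, and follows exactly when the level is the smallest one possible. If there are $m$ discrepancies at the site, concavity shows that the first event has conditional probability at most $1/m$, and the second at least $1/m$.

Let $Z$ start from $0$ and, given $\mathcal G$, follow each departure of a discrepancy from its site independently with probability exactly $1/m$. Using common uniform variables, we can couple so that $Y\le Z$ in the first case and $Y\ge Z$ in the second. It is therefore enough to prove that $x_-<Z(t)\le x_+$ w.o.p.

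\smallskip\noindent\textbf{Step 2: labels.}
Label the discrepancies by consecutive integers from left to right, with $0,\dots,m_0(0)-1$ at the origin. When a discrepancy leaves a site, let the highest label there move. The labels stay in order, and those at one site form an interval, which we call a \emph{block}. Let $J$ be the number of discrepancies that jump from $-1$ to $0$ by time $t$. For $x\ge0$, label $j$ is at a site $\le x$ at time $t$ if and only if
\[
j<\Lambda(x):=\sum_{y=0}^xm_t(y)-J .
\]
Up to an error of one, the sum is the difference of two sums of i.i.d.\ variables with exponential moments and means $R(\alpha^\pm)$. By Burke's theorem, $J$ is the difference of two Poisson variables with means $\alpha^\pm t$. Thus, w.o.p., for $0\le x\le2t$,
\[
\Lambda(x)=\delta\big(R'(\alpha)x-t\big)+O(\delta^2t)+O(t^{1/2+\epsilon}).
\]
For $C$ large this gives $\Lambda(x_+)\ge r$ and $\Lambda(x_-)\le-r$ w.o.p.

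If label $j$ is at $x$ at time $s$, put $u_s(j)=\PP(Z(s)=x\mid\mathcal G)/m_s(x)$. It remains to show that
\begin{equation}\label{eq:tail}
\E\sum_{|j|\ge r}u_t(j)=O(t^{-k})\qquad\text{for every }k.
\end{equation}

\smallskip\noindent\textbf{Step 3: the label is at most diffusive.}
Suppose that a discrepancy jumps from $x$ to $x+1$. By the definition of $Z$, the values of $u$ on the labels remaining at $x$ do not change. The values on the new block at $x+1$ are replaced by their average. In particular, $u_s$ depends only on the history up to time $s$.

Let $\bar Z$ start from $0$ and jump at every ring at its current site. It is a Poisson process of rate one, and $u_s$ is carried by labels at sites in $[0,\bar Z(s)]$. Put $K=\lceil t^\epsilon\rceil$. Let $\tau$ be the first time $s$ at which either $\bar Z(s)>2t$, or $m_s(x)\ge K$ for some $x\in[0,2t+1]$. We can bound $m_s(x)$ by $\omega^+_{\lfloor s\rfloor}(x)+1$ plus the number of rings at $x-1$ in $[\lfloor s\rfloor,\lfloor s\rfloor+1]$. Hence $\tau>t$ w.o.p.

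For $\theta=\pm1/(K\sqrt t)$ define
\[
\mathcal E_s=\sum_je^{2\theta j}u_s(j)^2 .
\]
Write $\langle\cdot\rangle$ for the average over a block of at most $K$ labels. The Cauchy--Schwarz inequality and Hoeffding's lemma give
\[
\langle e^{2\theta j}\rangle\langle u\rangle^2
\le\langle e^{2\theta j}\rangle\langle e^{-2\theta j}\rangle\langle e^{2\theta j}u^2\rangle
\le e^{\theta^2K^2}\langle e^{2\theta j}u^2\rangle,
\]
and $e^{\theta^2K^2}\le1+2/t$ for $t\ge1$. So, up to time $\tau$, a ring at $x$ increases $\mathcal E$ by at most $2/t$ times the part of $\mathcal E$ carried by the labels at $x$ and $x+1$. Each site rings at rate one, so $e^{-4(s\wedge\tau)/t}\mathcal E_{s\wedge\tau}$ is a supermartingale. On $\{\tau>0\}$ we have $\mathcal E_0\le e^2$, and therefore $\E[\mathcal E_t;\tau>t]\le e^6$. Applying Cauchy--Schwarz again, for each of the two signs,
\[
\E\Big[\sum_{\pm j\ge r}u_t(j);\ \tau>t\Big]\le e^3\Big(\sum_{j\ge r}e^{-2|\theta|j}\Big)^{1/2}
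\le\frac{e^{3-|\theta|r}}{(1-e^{-2|\theta|})^{1/2}} .
\]
Since $|\theta|r\ge t^\epsilon/2$ and $\sum_ju_t(j)=1$, this proves \eqref{eq:tail}.
\end{proof}

\section{existence of the TAZRP speed process}\label{sec:ex}

Let $\eta$ be the TAZRP started with infinitely many particles at each negative site and none elsewhere. It is formed by the particles stronger than $p_{0,0}$, so $X_{0,0}$ has the law of $W^\eta_{0,0}$. Fix $\gamma\in(3/4,1)$.

\subsection{The coupling between the fan and equilibrium}

\begin{lem}\label{lem:sand}
Let $\omega$ be an equilibrium process with parameter $\alpha$. Then w.o.p., for all $t\le2T$,
\[
\eta_t(x)\ge\omega_t(x)\ \text{ if }x<V(\alpha)t-T^\gamma,\qquad
\eta_t(x)\le\omega_t(x)\ \text{ if }x>V(\alpha)t+T^\gamma .
\]
\end{lem}

\begin{proof}
Remove from $\omega_0$ all particles at sites $\ge0$. Let $\zeta^j$ be the process obtained by restoring the first $j$ of them, counted from the left. Then $\zeta^0\le\eta$ and $\zeta^j\le\omega$. The discrepancy between $\zeta^{j-1}$ and $\zeta^j$ is a second-class particle in the environment $\zeta^{j-1}$, started at a site $\ge0$. By Lemma \ref{lem:walk}, the probability that it enters the region $\{t\le2T,\ x<V(\alpha)t-T^\gamma\}$ is at most the probability that $W^\omega_{0,0}$ does. By Proposition \ref{prop:eq} and a union bound, w.o.p.\ none of the first $T^2$ restored particles enters it. Also, w.o.p.\ these include all the particles initially in $[0,2T]$. On these events $\omega=\zeta^0\le\eta$ in the region.

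For the second inequality, let $s_1<s_2<\cdots$ be the rings at $-1$ at which $\omega$ sends no particle. Let $\xi^j$ be the TAZRP on $\N_0$ started from $\omega_0$, which receives the arrivals of $\omega$ and additional arrivals at $s_1,\dots,s_j$. Then $\xi^j\ge\xi^0=\omega$ on $\N_0$. The discrepancy between $\xi^{j-1}$ and $\xi^j$ has the law of $W^{\xi^{j-1}}_{0,s_j}$, which stays weakly behind $W^\omega_{0,0}$. So w.o.p.\ none of the first $n=\lceil3T\rceil$ discrepancies enters $\{t\le2T,\ x>V(\alpha)t+T^\gamma\}$. Moreover $s_n>2T$ w.o.p., and then $\eta\le\xi^n=\omega$ in this region.
\end{proof}

\begin{prop}\label{prop:straight}
Let $I\subset(0,g(1))$ be a compact interval. There is a constant $C$ such that the following holds w.o.p. For every integer $x$ with $x/T\in I$, there is a number $u$ with
\[
|W^\eta_{x,T}(t)-ut|\le Ct^\gamma\qquad\text{for all }t\ge T.
\]
\end{prop}

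\begin{proof}
We first show that w.o.p., for all such $x$,
\begin{equation}\label{eq:onestep}
|W^\eta_{x,T}(t)-tx/T|\le6T^\gamma\qquad\text{for }T\le t\le2T.
\end{equation}
Choose $\alpha$ with $V(\alpha)=x/T+3T^{\gamma-1}$, and let $\omega$ be the corresponding equilibrium process. It is invariant under shifts of space and time, so Proposition \ref{prop:eq} gives, w.o.p.,
\[
W^\omega_{x,T}(t)\le x+V(\alpha)(t-T)+T^\gamma=V(\alpha)t-2T^\gamma\qquad(T\le t\le2T).
\]
By Lemma \ref{lem:sand}, w.o.p.\ $\eta\ge\omega$ along this path. Lemma \ref{lem:walk}(ii) then yields $W^\eta_{x,T}(t)\le W^\omega_{x,T}(t)\le tx/T+6T^\gamma$. For the other side take $V(\alpha)=x/T-3T^{\gamma-1}$. Now $W^\omega_{x,T}(t)\ge V(\alpha)t+2T^\gamma$, so $\eta\le\omega$ along the path, and $W^\eta_{x,T}\ge W^\omega_{x,T}$. A union bound over $x$ gives \eqref{eq:onestep}.

Let $I'\subset(0,g(1))$ be a compact interval containing $I$ in its interior. W.o.p., \eqref{eq:onestep} holds for $I'$ at all the times $T_k=2^kT$, $k\ge0$. The ratios $u_k=W^\eta_{x,T}(T_k)/T_k$ then satisfy $|u_{k+1}-u_k|\le3T_k^{\gamma-1}$ whenever $u_k\in I'$. For large $T$ they never leave $I'$, and they converge to some $u$ with $|u_k-u|=O(T_k^{\gamma-1})$. Together with \eqref{eq:onestep}, this proves the claim.
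\end{proof}

\subsection{The speeds}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
By translation invariance we may take $z=0$.

\smallskip\noindent\textbf{Step 1: convergence in distribution.}
Fix $v\in(0,g(1))$. By Lemma \ref{lem:sand}, $\eta_t(\lfloor vt\rfloor)$ lies w.o.p.\ between variables with the one-site laws of $\nu_{f(v)-\epsilon}$ and $\nu_{f(v)+\epsilon}$. It is also bounded by a Poisson variable of mean $t$. Hence
\begin{equation}\label{eq:loc}
\E\,g(\eta_t(\lfloor vt\rfloor))\to f(v),\qquad \E\,\eta_t(\lfloor vt\rfloor)\to R(f(v)).
\end{equation}
We now use a counting argument of the kind found in \cite{FK,G}. For $x\ge0$, let $h_t(x)$ be the expected number of particles of $\eta_t$ strictly to the right of $x$. The forward equation gives $\partial_th_t(x)=\E\,g(\eta_t(x))$. The only transition out of $\eta_0$ adds a particle at the origin, at rate one, so the backward equation gives $\partial_th_t(x)=\PP(X_{0,0}(t)>x)$. Thus $\PP(X_{0,0}(t)>vt)\to f(v)$.

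\smallskip\noindent\textbf{Step 2: almost sure convergence.}
By Step 1, $\lim_T\PP(W^\eta_{0,0}(T)/T\in I)$ is as close to one as we like for a suitable compact interval $I\subset(0,g(1))$. Proposition \ref{prop:straight} therefore shows that almost surely $X_{0,0}(t)=U_{0,0}t+O(t^\gamma)$ for some $U_{0,0}$. Its law is given by Step 1.

For $i\ge1$ we argue as in \cite{ABGM}. With positive probability, the first $i$ rings at the sites $-1$ and $0$ all occur at $-1$. At the last of these rings, $p_{0,0}$ is in the situation that $p_{0,i}$ is in at time $0$. So $X_{0,i}$ has the same asymptotic behaviour, and the law of $U_{0,i}$ is absolutely continuous with respect to that of $U_{0,0}$.

\smallskip\noindent\textbf{Step 3: the second formula in \eqref{eq:marg}.}
For $M\le\infty$, let $\eta^M$ be $\eta$ with $M$ particles added at the origin at time $0$. As $\eta^\infty$ is in law a translate of $\eta$,
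\[
\sum_{i\ge0}\PP(X_{0,i}(t)>x)=h_t(x-1)-h_t(x)=\E\,\eta_t(x)\qquad(x\ge1).
\]
In view of \eqref{eq:loc}, it is enough to show that $\sum_{i\ge M}\PP(X_{0,i}(t)>vt)\to0$ as $M\to\infty$, uniformly in $t$.

This sum is the expected number of discrepancies between $\eta^M$ and $\eta^\infty$ beyond $vt$. On the positive sites, these two processes differ by additional arrivals at site $1$. The arrivals occur at the set $\mathcal S_M$ of rings at $0$ at which $\eta^M$ sends no particle. Insert them one at a time, as in the proof of Lemma \ref{lem:sand}. All the intermediate environments dominate $\eta$, so the sum is at most
\[
\E\,\#\{s\in\mathcal S_M:\ s\le t,\ W^\eta_{1,s}(t)>vt\}\le\E\,\#(\mathcal S_M\cap[0,\sigma]),
\]
where $\sigma=\sup\{s:W^\eta_{1,s}(t)>vt\text{ for some }t\ge s\}$. By Proposition \ref{prop:straight}, w.o.p.\ the walk started from $\lceil vT/2\rceil$ at time $T$ never exceeds $vt$. It stays weakly ahead of every $W^\eta_{1,s}$ with $s\ge T$. So $\sigma\le T$ w.o.p., and the number of rings at $0$ up to time $\sigma$ is integrable. Each ring lies outside $\mathcal S_M$ once $M$ is large, and dominated convergence finishes the proof.
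\end{proof}

\section{stationarity of the $q$-TAZRP speed process}\label{sec:st}

The first two statements of this section hold for every $g$. The first is the classical result of Andjel \cite{A}. We repeat Liggett's coupling argument \cite{L}, because we allow infinite occupation numbers. Let $\nu_0$ and $\nu_1$ be the point masses on the empty and on the everywhere infinite configuration.

\begin{lem}\label{lem:one}
Every translation-invariant ergodic stationary distribution of the TAZRP on $(\N_0\cup\{\infty\})^\Z$ is $\nu_\alpha$ for some $\alpha\in[0,1]$.
\end{lem}

\begin{proof}
Let $\rho\in[0,\infty]$ be its density, and fix $\alpha\in(0,1)$. A Ces\`aro limit gives a translation-invariant stationary pair $(\xi,\omega)$ in which $\xi$ has the given law and $\omega\sim\nu_\alpha$. The total excess $(\omega-\xi)^+$ is conserved by the jumps, except that it decreases when discrepancies of opposite signs meet. Its density is finite and constant in time, so such meetings almost surely do not occur. If both signs were present, finitely many rings of level $0$ would force a meeting. So $\xi$ and $\omega$ are almost surely ordered. By the ergodic theorem, $\xi\ge\omega$ if $\rho>R(\alpha)$, and $\xi\le\omega$ if $\rho<R(\alpha)$. Now let $R(\alpha)\to\rho$.
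\end{proof}

In the process started from $\eta^*$, let $M_t(z,y)$ be the number of particles from column $z$ that are at site $y$ at time $t$.

\begin{prop}\label{prop:multi}
Let $0<\alpha_1<\dots<\alpha_n<1$. There is exactly one stationary law $\nu_{\alpha_1,\dots,\alpha_n}$ for TAZRPs $\omega^1\le\dots\le\omega^n$ with $\omega^j\sim\nu_{\alpha_j}$. It is the limit as $t\to\infty$, in finite-dimensional distributions, of
\[
C^j_t(x)=\sum_{z<-V(\alpha_j)t}M_t(z,x),\qquad x\in\Z,\ 1\le j\le n.
\]
\end{prop}

\begin{proof}
A Ces\`aro limit from a monotone coupling gives existence. Take any such stationary family, run with the same clocks as $\eta^*$. Fix $j$ and $x$, and add equilibrium processes $\omega^-\le\omega^j\le\omega^+$ with parameters $\alpha_j-\epsilon$ and $\alpha_j+\epsilon$. The configuration $C_t^j$ is the state at time $t$ of a copy of $\eta$ translated by $-\lfloor V(\alpha_j)t\rfloor$. Lemma \ref{lem:sand} therefore gives $\omega^-_t(x)\le C^j_t(x)\le\omega^+_t(x)$ w.o.p. Hence
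\[
\limsup_{t\to\infty}\PP\big(C^j_t(x)\ne\omega^j_t(x)\big)\le R(\alpha_j+\epsilon)-R(\alpha_j-\epsilon).
\]
Letting $\epsilon\to0$ proves both convergence and uniqueness.
\end{proof}

From now on $g(k)=1-q^k$. The next lemma is the colour-position symmetry of the $q$-TAZRP, obtained in \cite{B} from Hecke algebras. We give a direct proof.

\begin{lem}\label{lem:sym}
For each $t$, the arrays $\{M_t(z,y)\}_{z,y}$ and $\{M_t(-y,-z)\}_{z,y}$ have the same law.
\end{lem}

\begin{proof}
Consider arrays $M$ that vanish for $y<z$, are infinite on the diagonal, and have finitely many non-zero entries, all finite, off the diagonal. Let $E_{z,y}$ be the unit arrays. A ring at $y$ acts by the Markov kernel $L_y$, which picks a row $r$ with probability
\[
a_r=q^{\sum_{r'<r}M(r',y)}\big(1-q^{M(r,y)}\big)
\]
and adds $E_{r,y+1}-E_{r,y}$. Conjugating $L_{-z}$ by the involution in the statement gives a kernel $\hat L_z$. It picks a column $c$ with probability
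\[
b_c=q^{\sum_{c'>c}M(z,c')}\big(1-q^{M(z,c)}\big)
\]
and adds $E_{z-1,c}-E_{z,c}$.

We claim that $L_y$ and $\hat L_z$ commute. If $L_y$ acts first, it changes the vector $b$ only when it picks $r=z$. In that case it lowers $b_y$ and raises $b_{y+1}$ by $(1-q)q^{\sum_{c>y}M(z,c)}$. So the pair $(r,c)$ has law $a\otimes b+\beta(\delta_{(z,y+1)}-\delta_{(z,y)})$, where
\[
\beta=(1-q)\big(1-q^{M(z,y)}\big)\,q^{\sum_{r<z}M(r,y)+\sum_{c>y}M(z,c)} .
\]
In the opposite order the law is, by the same computation, $a\otimes b+\beta(\delta_{(z-1,y)}-\delta_{(z,y)})$. The choices $(z,y+1)$ and $(z-1,y)$ both add $E_{z-1,y+1}-E_{z,y}$ to $M$. This proves the claim.

Put $L=\sum_{y=-\ell}^{\ell-1}L_y$, whose conjugate is $\hat L=\sum_{z=-\ell+1}^{\ell}\hat L_z$. From the initial array $M_0$, both $L_y$ and $\hat L_{y+1}$ add $E_{y,y+1}$. Thus $\delta_{M_0}L=\delta_{M_0}\hat L$, and by commutation $\delta_{M_0}L^k=\delta_{M_0}\hat L^k$ for all $k$. This proves the lemma when only the clocks in $[-\ell,\ell-1]$ ring. Each entry of $M_t$ stabilises as $\ell\to\infty$.
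\end{proof}

Fix $1-q>v_1>\dots>v_n>0$. The \emph{letter} of a number $u$ is the least $j$ with $u>v_j$, or $n+1$ if there is none. A \emph{word} is a sequence $w\in\{1,\dots,n+1\}^{\N_0}$ with finitely many letters $\le n$. Its \emph{content} $K=(K_1,\dots,K_n)$ records how often each of these letters occurs, and $\inv(w)=\#\{l<k:w_l>w_k\}$. Letting the length tend to infinity in the $q$-multinomial formula gives
\begin{equation}\label{eq:qmult}
\sum_{w\text{ of content }K}q^{\inv(w)}=\prod_{j=1}^n\frac1{(q;q)_{K_j}} .
\end{equation}
The next proposition determines the law of the whole array $U$. The property used in its proof is $q$-exchangeability \cite{GO}; compare \cite{Ku}.

\begin{prop}\label{prop:word}
The counts $\{N_{-z}(v_j)\}_{z,j}$ have law $\nu_{f(v_1),\dots,f(v_n)}$. Let $w^z$ be the word formed by the letters of $U_{z,0},U_{z,1},\dots$. Any finitely many of these words are independent given their contents, and a word $w$ of content $K$ has conditional probability $q^{\inv(w)}\prod_j(q;q)_{K_j}$.
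\end{prop}

\begin{proof}
Fix a finite set of columns. For large $t$, let $w^z(t)$ be the word formed by the letters of $X_{z,i}(t)/t$, $i\ge0$. Its number of letters $\le j$ is $\sum_{y>v_jt}M_t(z,y)$. By Lemma \ref{lem:sym}, these numbers have the joint law of $C^j_t(-z)$, with $\alpha_j=f(v_j)$. Proposition \ref{prop:multi} shows that the contents converge in law to the asserted limit. They take values in a countable set, so they converge in total variation.

Now consider $p_{z,i}$ and $p_{z,i+1}$, which are adjacent in strength. Condition on the paths of all other particles and on the unordered pair of paths of these two. Their identities matter only when they separate, which happens at a ring of level $k$ or $k+1$ for some $k$. Since $d_{k+1}=qd_k$, the stronger one leaves with conditional probability $1/(1+q)$, independently at each separation. So, when they are apart at time $t$, the stronger one is ahead with conditional probability $1/(1+q)$.

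It follows that interchanging two adjacent letters of one word, so as to create an inversion, multiplies the joint probability of the words by $q$. By \eqref{eq:qmult}, the words $w^z(t)$ have exactly the asserted conditional law. They therefore converge in total variation to the asserted joint law. By Theorem \ref{thm:speed}, each letter of $w^z(t)$ converges almost surely to the corresponding letter of $w^z$, which identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
If $\zeta\sim\mu^\pi$, then $\zeta^{>v}(z)$ is distributed as $N_{-z}(v)$, jointly in $z$ and $v$. By Proposition \ref{prop:word}, any finitely many of these configurations are jointly stationary. So $\mu^\pi$ is stationary. It is translation invariant and ergodic because $U$ is a translation-equivariant function of the i.i.d.\ clocks. These properties pass to images under non-decreasing maps.

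Conversely, let $\zeta$ have a translation-invariant ergodic stationary law. By Lemma \ref{lem:one}, $\zeta^{>c}\sim\nu_{a(c)}$ for some $a(c)\in[0,1]$. By monotone convergence, $a$ is non-increasing and right-continuous, with limits $1$ at $-\infty$ and $0$ at $+\infty$. By Proposition \ref{prop:multi}, the function $a$ determines the joint law of any finitely many $\zeta^{>c}$, and hence the law of $\zeta$. Define
\[
G(u)=\inf\{c:a(c)\le f(u)\},\qquad u\in(0,1-q).
\]
Then $G$ is non-decreasing, and $G(u)>c$ if and only if $f(u)<a(c)$. So the image of $\mu^\pi$ under $G$ has the same function $a$, and it is the law of $\zeta$.
\end{proof}

\section{stationary measures for the $n$-type $q$-TAZRP}\label{sec:nt}

\subsection{Queues in tandem}
For a vector $Q$ we write $Q_{<i}$ and $Q_{>i}$ for the corresponding partial sums, $|Q|$ for the total, and $e_i$ for the unit vectors. Put
\[
r_i(Q)=q^{Q_{<i}}(1-q^{Q_i}).
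\]
A site with clock rate $b$ and contents $Q$ sends a particle of type $i$ at rate $b\,r_i(Q)$.

Fix $0<\alpha_1<\dots<\alpha_n<1$. A \emph{tandem} is a finite row of sites, $n$ of which are \emph{reservoirs}, numbered from left to right. Reservoir $j$ has rate $\alpha_j$ and holds infinitely many particles of type $j$. No particle of type $j$ lies to its left. The other sites are \emph{ordinary}, and their rates exceed $\alpha_n$. Nothing enters the first site, and particles that leave the last site disappear. The finite occupation numbers form a countable Markov chain with bounded rates.

This chain has a unique stationary law. Indeed, reservoir $j$ sends particles of types $\le j$ as a Poisson process of rate $\alpha_j$. To its right, these particles form a single-type system with a stationary product law, whose marginal at a site of rate $b$ is that of $\nu_{\alpha_j/b}$. This gives tightness, and so existence. Uniqueness holds because the state with no finite occupation can be reached from every state.

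Suppose that an ordinary site of rate $b$ is immediately followed by reservoir $j$, and put $\kappa=\alpha_j/b$. For $K\in\N_0^j$ and $J=(J_1,\dots,J_{j-1},\infty)$ define
\[
\phi(K,J)=(\kappa;q)_\infty\,\kappa^{|K|}\prod_{i=1}^jq^{J_{<i}K_i}\binom{K_i+J_i}{K_i}_{\!q},
\qquad\binom\infty k_{\!q}=\frac1{(q;q)_k},
\]
and set $\phi=0$ if an entry is negative. Fix $Q=K+J$. By the $q$-Vandermonde identity, the sum of $\phi$ over $|K|=k$ is $(\kappa;q)_\infty\kappa^k/(q;q)_k$. By Euler's identity, the total sum is one. Let $\Phi$ be the Markov kernel that replaces the contents $(P,Q)$ of the two sites by $(P+J,K)$ with probability $\phi(K,J)$, where $K+J=Q$, and leaves the other sites alone.

\begin{lem}\label{lem:swap}
The kernel $\Phi$ maps the stationary law of the tandem to the stationary law of the tandem in which these two sites are interchanged.
\end{lem}

\begin{proof}
Let $\mathcal A$ and $\mathcal A'$ be the two generators. We show that $\mathcal A\Phi=\Phi\mathcal A'$. By scaling time we may take $b=1$, and by continuity we may take $q>0$. The definition of $\phi$ gives, for $i\le j$,
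\begin{equation}\label{eq:ratio}
\frac{\phi(K+e_i,J)}{\phi(K,J)}=\kappa q^{J_{<i}}\frac{1-q^{K_i+J_i+1}}{1-q^{K_i+1}},\qquad
\frac{\phi(K,J+e_i)}{\phi(K,J)}=q^{K_{>i}}\frac{1-q^{K_i+J_i+1}}{1-q^{J_i+1}} .
\end{equation}

Jumps from the other sites commute with $\Phi$. This includes arrivals at the first of our two sites, because $\phi$ does not involve $P$. Departures of type $i$ from the second site match because, by \eqref{eq:ratio},
\[
\kappa\,r_i(K+J+e_i)\,\phi(K,J)=\phi(K+e_i,J)\,r_i(K+e_i).
\]

It remains to compare the jumps between the two sites, together with their diagonal terms. For the transition from $(P,K+J)$ to $(P+J,K)$ we need
\begin{multline}\label{eq:int}
\sum_ir_i(P)\,\phi(K,J+e_i)-\big(1-q^{|P|}+\kappa\big)\phi(K,J)\\
=\kappa\sum_ir_i(P+J+e_i)\,\phi(K-e_i,J+e_i)-\big(\kappa+1-q^{|K|}\big)\phi(K,J).
\end{multline}
Here one entry of $J$ may equal $-1$. If $J_i=-1$, only the $i$th term of each sum survives. The two terms agree, since
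\[
\phi(K,J+e_i)=\kappa q^{J_{<i}}\phi(K-e_i,J+e_i),\qquad r_i(P+J+e_i)=q^{J_{<i}}r_i(P).
\]
If $J\ge0$, divide by $\phi(K,J)$. By \eqref{eq:ratio}, the sum on the left of \eqref{eq:int} minus the one on the right, including its factor $\kappa$, becomes
\begin{multline*}
\sum_iq^{P_{<i}+K_{>i}}\,\frac{(1-q^{P_i})(1-q^{K_i+J_i+1})-(1-q^{K_i})(1-q^{P_i+J_i+1})}{1-q^{J_i+1}}\\
=\sum_iq^{P_{<i}+K_{>i}}\big(q^{K_i}-q^{P_i}\big)=q^{|K|}-q^{|P|}.
\end{multline*}
This cancels the difference of the diagonal terms, and \eqref{eq:int} follows.
\end{proof}

\subsection{One-site distribution in stationarity}
Write $\mathcal T_n(b_1,\dots,b_m)$ for the tandem made of the $n$ reservoirs followed by ordinary sites of rates $b_1,\dots,b_m$. An ordinary site placed before all the reservoirs stays empty. By Lemma \ref{lem:swap}, we can move it past the reservoirs one at a time without changing the law of the later sites. Hence:
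\begin{equation}\label{eq:rem}
\text{\parbox{0.78\textwidth}{the last $m-1$ sites have the same stationary law in $\mathcal T_n(b_1,\dots,b_m)$ as in $\mathcal T_n(b_2,\dots,b_m)$.}}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:site}]
By Lemma \ref{lem:one} and Proposition \ref{prop:multi}, the distribution in the theorem is $\nu_{\alpha_1,\dots,\alpha_n}$, where $\omega^j$ counts the particles of types $\le j$.

Consider the stationary laws of the ordinary sites of $\mathcal T_n(1,\dots,1)$. They are consistent under deleting the last site and, by \eqref{eq:rem}, the first. So they define a translation-invariant law on $\Z$, under which the particles of types $\le j$ have law $\nu_{\alpha_j}$. Up to time $t$, the evolution in a window depends only on the sites back to the nearest silent clock on its left. Placing the window far from the reservoirs shows that this law is stationary for the dynamics on $\Z$. By Proposition \ref{prop:multi} it equals $\nu_{\alpha_1,\dots,\alpha_n}$.

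It is therefore enough to prove that the last site of $\mathcal T_n(b)$ has contents $K$ with probability
\begin{equation}\label{eq:ind}
(\alpha_n/b;q)_\infty\prod_{i=1}^n\frac{c_i(K_i)\,b^{-K_i}}{(q;q)_{K_i}},
\end{equation}
since $b=1$ then gives the product of the laws \eqref{eq:site}. We use induction on $n$, the case $n=0$ being trivial.

Start from the tandem in which the site of rate $b$ lies just before reservoir $n$. The types $<n$ do not see type $n$, so they evolve as in $\mathcal T_{n-1}(b,\alpha_n)$. By \eqref{eq:rem}, their numbers in reservoir $n$ have the law \eqref{eq:ind}, with $n-1$ in place of $n$ and $\alpha_n$ in place of $b$. Now apply Lemma \ref{lem:swap} with $\kappa=\alpha_n/b$. Note that $\sum_iJ_{<i}K_i=\sum_{i<n}J_iK_{>i}$. The required probability is thus
\[
(\kappa;q)_\infty\,\kappa^{|K|}\,\frac{(\alpha_{n-1}/\alpha_n;q)_\infty}{(q;q)_{K_n}}
\prod_{i<n}\frac{c_i(K_i)\,\alpha_n^{-K_i}}{(q;q)_{K_i}}\,\Sigma_i ,
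\]
where, by the $q$-binomial theorem,
\[
\Sigma_i=\sum_{J_i\ge0}\frac{\prod_{l=0}^{J_i-1}(\alpha_i-q^{K_i+l}\alpha_{i-1})}{(q;q)_{J_i}}\Big(\frac{q^{K_{>i}}}{\alpha_n}\Big)^{J_i}
=\frac{(q^{K_{>i-1}}\alpha_{i-1}/\alpha_n;q)_\infty}{(q^{K_{>i}}\alpha_i/\alpha_n;q)_\infty}.
\]
The product of the $\Sigma_i$ telescopes to $1/(q^{K_n}\alpha_{n-1}/\alpha_n;q)_\infty$. Finally,
\[
\frac{(\alpha_{n-1}/\alpha_n;q)_\infty}{(q^{K_n}\alpha_{n-1}/\alpha_n;q)_\infty}=c_n(K_n)\,\alpha_n^{-K_n},
\]
and we arrive at \eqref{eq:ind}.
\end{proof}

\section{marginals of the $q$-TAZRP speed process}\label{sec:ma}

\begin{proof}[Proof of Theorem \ref{thm:col}]
Fix $1-q>v_1>\dots>v_n>0$, and put $\alpha_j=f(v_j)$ and $\alpha_0=0$. By Proposition \ref{prop:word} and Theorem \ref{thm:site}, the numbers
\[
Q_j=\#\{i:f(U_{0,i})\in[\alpha_{j-1},\alpha_j)\}
\]
are independent, with the laws \eqref{eq:site}.

(i) Use the $q$-binomial theorem and the expansion $-\log(x;q)_\infty=\sum_{k\ge1}x^k/(k(1-q^k))$. For $s\in[0,1]$ they give
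\[
\E\,s^{Q_j}=\frac{(\alpha_j;q)_\infty(\alpha_{j-1}s;q)_\infty}{(\alpha_{j-1};q)_\infty(\alpha_js;q)_\infty}
=\exp\Big(\sum_{k\ge1}(s^k-1)\int_{\alpha_{j-1}}^{\alpha_j}\frac{a^{k-1}}{1-q^k}\,da\Big).
\]
So the left-continuous step function $a\mapsto N_0(V(a))$ has the same finite-dimensional distributions as the sum of the marks in $(0,a)$ of the stated Poisson process. The pairs in (i) are the locations and sizes of its jumps.

(ii) By Proposition \ref{prop:word} and \eqref{eq:site}, the letters of column $0$ form a given word $w$ of content $K$ with probability
\begin{equation}\label{eq:wordlaw}
q^{\inv(w)}\,(\alpha_n;q)_\infty\prod_{j=1}^nc_j(K_j).
\end{equation}
For the recursively defined sequence,
\[
\PP(\tilde U_k>v\mid\tilde U_0,\dots,\tilde U_{k-1})=f(v)\,q^{\#\{l<k:\,\tilde U_l\le v\}} .
\]
Put $\alpha_{n+1}=1$. Given that the earlier letters are $w_0,\dots,w_{k-1}$, the letter of $\tilde U_k$ is therefore $j$ with probability
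\[
q^{\#\{l<k:\,w_l>j\}}\big(\alpha_j-q^{\#\{l<k:\,w_l=j\}}\alpha_{j-1}\big).
\]
Take $j=w_k$ and multiply over $k$. The first factors give $q^{\inv(w)}$. Among the second factors, the letters $j\le n$ give $c_j(K_j)$, and the infinitely many letters $n+1$ give $(\alpha_n;q)_\infty$. The product is \eqref{eq:wordlaw}. These probabilities sum to one, so the two sequences of letters have the same law. As $v_1,\dots,v_n$ were arbitrary, so do the two sequences of speeds.
\end{proof}

\end{document}
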